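\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frm}{\mathfrak m}
\newcommand{\rmB}{\mathrm B}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

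\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Ballot Theorems for the Two-Dimensional Discrete\\ Gaussian Free Field at All Boundary Depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic probability that a two-dimensional discrete Gaussian free field stays negative on an annulus-like domain spanning $N$ scales, however low its boundary conditions are. This removes the depth restriction from the ballot theorem of Gufler and Louidor. Boundary heights and oscillations may be $o(\sqrt N)$, and when they are bounded the relative error is $O(N^{-1/2}\log^4N)$. We also reduce the problem to a Brownian bridge with no assumption at all on the boundary conditions.
\end{abstract}

\setcounter{tocdepth}{2}
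{\parskip=0pt\tableofcontents}

\section{Introduction and statement of the main results}

\subsection{Setup}
This paper concerns the probability that the planar discrete Gaussian free field (DGFF) is negative throughout an annulus-like domain. Ballot estimates of this kind underlie Bramson's analysis of branching Brownian motion~\cite{Br} and the extreme value theory of the DGFF~\cite{BDZ,BL}. Gufler and Louidor~\cite{GL}, whose notation we adopt, obtained asymptotics for boundary conditions that are neither high nor very low. Our aim is to treat the remaining ones.

For $A\subsetneq\bbZ^2$, let $h^A$ be the centered Gaussian field whose covariance is the Green function $G_A$ of simple random walk killed outside $A$. We write $\partial A$ for the outer boundary of $A$, and $\ol f$ for the bounded harmonic extension of a function $f$ given on a finite set. For $W\subset\bbR^2$, let $W^-$ be the interior of $W^{\rm c}$, and put
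\[
W^\eta:=\{x:\rmd(x,W^{\rm c})>\eta\},\qquad W_\ell:=\{x\in\bbZ^2:\rmd(\rme^{-\ell}x,W^{\rm c})>\rme^{-\ell}/2\}.
\]
Fix $\eps\in(0,1)$. Let $\eta,\zeta\in[0,\eps^{-1}]$, and let $U,V$ be open sets with
\[
\rmB(0,\eps)\subset U^\eta\cap V,\qquad U\cup V\subset\rmB(0,\eps^{-1}).
\]
The connectivity assumptions of~\cite{GL} will not be needed. For $0\le k<n$ set
\[
N:=n-k,\qquad D:=U_n\cap V_k^-,\qquad \Sigma:=U_n^\eta\cap V_k^{-,\zeta},
\]
and let $g:=2/\pi$, $\alpha:=2/\sqrt g$ and $m_\ell:=2\sqrt g\,\ell-\frac34\sqrt g\log^+\ell$. Let $\bbP_{u,v}$ be the law of the DGFF $h$ on $D$ with boundary values $-m_n+u$ on $\partial U_n$ and $-m_k+v$ on $\partial V_k^-$. The \emph{ballot probability} is
\[
P(u,v):=\bbP_{u,v}\big(h\le0\text{ on }\Sigma\big).
\]
We describe the boundary conditions by their \emph{depths} $a,b$ and their \emph{heights} $\hat a,\hat b$,
\[
a:=\ol u(0)^-,\quad b:=\ol v(\infty)^-,\qquad \hat a:=\ol u(0)^+,\quad \hat b:=\ol v(\infty)^+,
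\]
and by the oscillations $\osc\ol u_\eta$ and $\osc\ol v_\zeta$ of $\ol u$ on $U_n^\eta$ and of $\ol v$ on $V_k^{-,\zeta}$. Theorem~1.1 of~\cite{GL} provides functionals $\cL_n,\cR_k$ such that, as $N\to\infty$,
\begin{equation}\label{e:GL}
P(u,v)=(2+o(1))\frac{\cL_n(u)\cR_k(v)}{gN}\qquad\text{if}\quad
\begin{cases}\max\{\hat a,\hat b,\osc\ol u_\eta,\osc\ol v_\zeta\}\le\eps^{-1},\\ (1+a)(1+b)\le N^{1-\eps}.\end{cases}
\end{equation}
No rate of convergence is given there. We are not aware of a later extension of~\eqref{e:GL}.

Let $\fra$ be the potential kernel of simple random walk. The precise length of the annulus is
\[
T:=t_U-t_V=gN+O(1),\qquad t_U:=\ol{\fra_{\partial U_n}}(0)=gn+O(1),\quad t_V:=\ol{\fra_{\partial V_k^-}}(\infty)=gk+O(1).
\]
Constants $c,C\in(0,\infty)$, and those implicit in $O(\cdot)$, depend only on $\eps$. We always take $N\ge C$.

\subsection{Main results}
Let $\Psi(z):=(1-\rme^{-z})/z$, with $\Psi(0):=1$. Our first result has no lower bound on $u$ or $v$.

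\begin{thm}\label{t:main}
There are positive functionals $\cL_n(u,\lambda)$ and $\cR_k(v,\lambda)$, $\lambda\ge0$, determined by $(U,\eta,n)$ and $(V,\zeta,k)$ respectively, with the following property. If $1\le M\le c\sqrt N$ and
\begin{equation}\label{e:hyp}
\max\big\{\ol u(0),\,\ol v(\infty),\,\osc\ol u_\eta,\,\osc\ol v_\zeta\big\}\le M,
\end{equation}
then
\begin{equation}\label{e:main}
P(u,v)=\bigg(2+O\Big(\frac{M+\log^4N}{\sqrt N}\Big)\bigg)\frac{\cL_n(u,b/T)\,\cR_k(v,a/T)}{T\,\Psi(2ab/T)} .
\end{equation}
\end{thm}

For comparison, a Brownian bridge of length $T$ from $a$ to $b$ stays positive with probability $1-\rme^{-2ab/T}$. This has the form~\eqref{e:main}, with both functionals replaced by
\[
\phi_\lambda(x):=x^+\Psi(2\lambda x),
\]
the scale function of Brownian motion with drift $\lambda$. Thus a low boundary condition at one end acts as a drift at the other end.

To construct the functionals we pass to the metric graph~\cite{Lu}. Each edge becomes an interval of length $4$. Fields are extended to the edges by independent standard Brownian bridges, and deterministic functions such as $\fra$ are extended linearly. For $t>0$ put
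\[
\gamma_t:=\{\fra=t\},\qquad \av f_t:=\sum_{y\in\gamma_t}|\fra'(y)|\,f(y).
\]
This makes sense when $\gamma_t$ contains no vertex, and $\av f_t$ extends continuously to all $t\ge0$. Whenever we cut the graph along some $\gamma_t$, we tacitly move $t$ slightly to avoid vertices. Let
\[
G_U:=\ol{\fra_{\partial U_n}}-\fra=G_{U_n}(\cdot,0),\qquad G_V:=\fra-\ol{\fra_{\partial V_k^-}}=G_{V_k^-}(\cdot,\infty),
\]
and let $\bbP_u^\lambda$ and $\bbP_v^\lambda$ be the respective laws of
\[
h^{U_n}-m_n+\ol u+(\alpha-\lambda)G_U\qquad\text{and}\qquad h^{V_k^-}-m_k+\ol v-(\alpha+\lambda)G_V .
\]
The depths of the field at distance $s$ from the two ends, and the ballot events up to that distance, are
\begin{align*}
X_s&:=-\av h_{t_U-s}-m_n+\alpha s, & W_s&:=\{h(x)\le0\text{ for all }x\in U_n^\eta\text{ with }\fra(x)\ge t_U-s\},\\
Y_s&:=-\av h_{t_V+s}-m_k-\alpha s, & W'_s&:=\{h(x)\le0\text{ for all }x\in V_k^{-,\zeta}\text{ with }\fra(x)\le t_V+s\}.
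\end{align*}
We define
\[
\cL_n^s(u,\lambda):=\bbE_u^\lambda\big[\phi_\lambda(X_s);W_s\big],\qquad \cR_k^s(v,\lambda):=\bbE_v^\lambda\big[\phi_\lambda(Y_s);W'_s\big],
\]
and then $\cL_n:=\cL_n^{t_U/4}$ and $\cR_k:=\lim_{s\to\infty}\cR_k^s$. The next proposition shows that the limit exists and describes the functionals.

\begin{prop}\label{p:funct}
The following hold uniformly in $n\ge C$ and $\lambda\ge0$.
\begin{enumerate}[label=(\roman*)]
\item For all $u$ and $C\le s\le t_U/4$, we have $\cL_n^s(u,\lambda)=(1+O(s^{-1/2}\log^2s))\,\cL_n(u,\lambda)$.
\item If $a\ge C$ and $\osc\ol u_\eta\le a/4$, then $\cL_n(u,\lambda)=(1+O(a^{-1}\log^4a))\,\phi_\lambda(a)$.
\item If $\hat a,\osc\ol u_\eta\le\eps^{-1}$, then $\cL_n(u,\lambda)/\cL_n(u,0)\to1$ as $\lambda(1+a)\to0$.
\end{enumerate}
The same statements hold for $\cR_k$, for all $k\ge0$ and with no upper bound on $s$ in (i).
\end{prop}

Inserting (ii) and (iii) into~\eqref{e:main} gives the following three regimes.

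\begin{cor}\label{c:regimes}
Assume~\eqref{e:hyp} with $M=\eps^{-1}$, and let $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $(1+a)(1+b)=o(N)$, then $P(u,v)\sim2\cL_n(u,0)\cR_k(v,0)/(gN)$.
\item If $b\to\infty$, then $P(u,v)\sim2\lambda\cL_n(u,\lambda)$ with $\lambda=b/T$.
\item If $a,b\to\infty$, then $P(u,v)\sim1-\exp(-2ab/(gN))$.
\end{enumerate}
\end{cor}

We turn to high boundary conditions, which produce an explicit Gaussian factor. Put $\theta:=\alpha T-m_n+m_k=O(\log N)$. Below, $\kappa>0$ is an absolute constant.

\begin{thm}\label{t:high}
Let $\max\{1,\osc\ol u_\eta,\osc\ol v_\zeta\}\le M\le c\sqrt N$ and $\ol u(0),\ol v(\infty)\in[-MN,\rme^{\kappa N}]$. Then~\eqref{e:main} holds with its right-hand side multiplied by $\exp\big((\hat a-\hat b+\theta)^2/(2T)\big)$.
\end{thm}

Both theorems rest on a more general one. Let $p_t$ be the $\mathcal N(0,t)$ density, and define measures on $(0,\infty)$ by
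\[
\nu_u^s(\rmd x):=\bbP_u^0(X_s\in\rmd x,\,W_s),\qquad \nu_v^s(\rmd y):=\bbP_v^0(Y_s\in\rmd y,\,W'_s).
\]

\begin{thm}\label{t:gen}
Let $\sqrt N\le\tau\le T/4$ and $T':=T-2\tau$. Write $\approx$ for equality up to a factor $1+O(\tau^{-1/2}\log^2N)$.
\begin{enumerate}[label=(\roman*)]
\item For all $u\in\bbR^{\partial U_n}$ and $v\in\bbR^{\partial V_k^-}$,
\[
P(u,v)\approx\bbE_{u,v}\Big[1-\rme^{-2X_\tau^+Y_\tau^+/T'};\,W_\tau\cap W'_\tau\Big].
\]
\item If $\max\{|\ol u(0)|,|\ol v(\infty)|,\osc\ol u_\eta,\osc\ol v_\zeta\}\le\rme^{\kappa N}$, then
\[
P(u,v)\approx\iint\frac{p_{T'}(y-x+\theta)\,\big(1-\rme^{-2xy/T'}\big)}{p_T(\ol u(0)-\ol v(\infty)+\theta)}\,\nu_u^\tau(\rmd x)\,\nu_v^\tau(\rmd y).
\]
\end{enumerate}
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item \emph{Range of the original formula.} By~\eqref{e:GL} and Corollary~\ref{c:regimes}(a), the product $\cL_n(u,0)\cR_k(v,0)$ is asymptotic to the product of the functionals of~\cite{GL} in the range treated there. The condition $o(N)$ in (a) is sharp: by (c), the formula in (a) fails when $a=b=\delta\sqrt N$, for every $\delta>0$.
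\item \emph{Range of heights.} The error in~\eqref{e:main} vanishes when $M=o(\sqrt N)$. This is also sharp. For $u\equiv\delta\sqrt N$ and $v\equiv0$, the extra factor in Theorem~\ref{t:high} tends to $\rme^{\delta^2/(2g)}$.
\item \emph{What is not proved.} For completely arbitrary $u,v$ we obtain only Theorem~\ref{t:gen}(i), in which the two ends are not decoupled. We do not claim that the error terms are optimal, and we do not study scaling limits of the functionals.
\end{enumerate}

\subsection{Proof outline}
The proof in~\cite{GL} uses the concentric decomposition of Biskup and Louidor~\cite{BL} to reach a decorated random walk, in the spirit of~\cite{CHL}. We use the averages $\av h_t$ instead. They form an exact Brownian bridge, independent of the rest of the field. This is a lattice version of the radial decomposition of the continuum field~\cite{DMS}. Brownian structure of harmonic averages on metric graphs also appears in~\cite{LW}, and the projection onto a single capacitor is used in~\cite{FLW}.

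Since the ballot probability may be arbitrarily small, we work under the conditioned law. The key step is to show that the conditioned field has mean at most $-m_\ell+C$ at scale $\ell$, whatever the boundary values are. The argument resembles the Keller--Osserman bound for $\Delta f=\rme^f$. For earlier work on the mean of a field conditioned by a hard wall, see~\cite{BDG} and, on trees,~\cite{FHL}. Resampling the Brownian bridge, as in~\cite{CH}, turns this bound into entropic repulsion. We can then exchange the ballot constraint at intermediate scales for a linear barrier on $\av h_t$, which gives Theorem~\ref{t:gen}(i).

A Dirichlet energy estimate shows that the two ends interact almost only through $X_\tau$ and $Y_\tau$. This gives part (ii). We evaluate the resulting integral one end at a time, by a telescoping sum over dyadic values of $s$. Depths beyond $\rme^{\kappa N}$ are handled by a separate coupling.

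\subsection*{Paper outline}
Section~\ref{s:red} contains the reduction to a Brownian bridge, and Section~\ref{s:dec} decouples the two ends. Theorems~\ref{t:main} and~\ref{t:high} are proved in Section~\ref{s:as}. They use properties of the functionals that are proved independently in Section~\ref{s:funct}. Standard estimates are collected in Appendix~\ref{s:app}.

\section{Reduction to a Brownian ballot event}\label{s:red}
After some preliminaries (Subsection~\ref{ss:not}), we bound the mean of the conditioned field (Subsection~\ref{ss:mean}) and carry out the reduction (Subsection~\ref{ss:swap}). Every statement about the outer end has a mirror image for the inner end. The proofs are the same except where we say otherwise.

\subsection{General notation}\label{ss:not}
Put $\wt m_t:=m_{t/g}$, so that
\begin{equation}\label{e:m}
|\wt m_t-\wt m_{t'}-\alpha(t-t')|\le C\log(2+|t-t'|).
\end{equation}
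On the metric graph, $h^A$ has Cameron--Martin norm given by the energy $\cE(f):=\int(f')^2$. We write $H_Of$ for the bounded harmonic extension of $f|_{\partial O}$ to $O$. The Gibbs--Markov property says that, for $O\subset A$, the field $h^A-H_Oh^A$ on $O$ is a copy of $h^O$, independent of the field off $O$. The absolute constant $L$ is fixed in Appendix~\ref{s:app}, and $Q_r:=[-r,r]^2\cap\bbZ^2$.

The function $\fra$ is harmonic away from $0$ and has unit flux. Hence $\av\cdot_t$ is an average, and $\partial_t\av f_t$ is the flux of $f$ through $\gamma_t$. It follows that $t\mapsto\av f_t$ is affine where $f$ is harmonic and concave where $f$ is superharmonic. If $f$ is bounded and harmonic inside (outside) $\gamma_t$, then $\av f_t$ equals $f(0)$ (respectively $f(\infty)$). A change of variables on each edge gives $\cE(\chi\circ\fra,f)=\int\chi'(t)\,\rmd\av f_t$. With $f^\perp(x):=f(x)-\av f_{\fra(x)}$, we therefore have on any annulus $\{\fra\in J\}$ the orthogonal decomposition
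\begin{equation}\label{e:orth}
\cE(f)=\cE(f^\perp)+\int_J(\partial_t\av f_t)^2\,\rmd t .
\end{equation}
Together with the Gibbs--Markov property, this gives two facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Let $\{\fra\in J\}$ be an annulus in the domain of $h$ that avoids $0$. Given $h^\perp$ on it and $h$ off it, $(\av h_t)_{t\in J}$ is a standard Brownian bridge between its endpoint values.
\item\label{R2} Let $C\le s<t_U$ and $E_s:=\{\fra\ge t_U-s\}$. Under $\bbP_u^\lambda$ we have $X_s\sim\mathcal N(-\ol u(0)+\lambda s,s)$, and $\Cov(h(x),X_s)=-G_U(x)$ for $x\in E_s$. Given $h$ on $E_s$, the process $X$ continues as a Brownian motion with drift $\lambda$. For the field on $E_s$,
\[
\rmd\bbP_u^\lambda/\rmd\bbP_u^0=\exp\big(\lambda(X_s+\ol u(0))-\lambda^2s/2\big).
\]
\end{enumerate}
Note also that $0\le G_U=t_U-\fra+O(1)$ on $U_n$, and $0\le G_V=\fra-t_V+O(1)$ on $V_k^-$.

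Let $\psi$ be harmonic on $D$, equal to $0$ on $\partial U_n$ and to $1$ on $\partial V_k^-$. Then on $\Sigma$,
\begin{equation}\label{e:mean}
\bbE_{u,v}h=-\wt m_\fra+\ol u(0)(1-\psi)+\ol v(\infty)\psi+O\big(\osc\ol u_\eta+\osc\ol v_\zeta+\log N\big).
\end{equation}
Indeed, the harmonic function with boundary data $(u-\ol u(0),0)$ differs from $\ol u-\ol u(0)$ by at most $\osc\ol u_\eta$, by the maximum principle, and similarly for $v$. The harmonic function with data $(m_n,m_k)$ and the function $\wt m_\fra$ are both within $O(\log N)$ of the harmonic function $m_k+\alpha(\fra-t_V)$.

We use three facts about conditioned fields. Here $\bbP$ is the law of a free field with any mean.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $\bbQ$ has a log-concave density with respect to $\bbP$, then for every convex $\Phi$,
\[
\bbE_\bbQ\,\Phi(h-\bbE_\bbQ h)\le\bbE\,\Phi(h-\bbE h).
\]
This is Harg\'e's inequality~\cite{Ha}. It extends from finite dimensions by approximation, since marginals of log-concave functions are log-concave~\cite{Pr}. In particular, a linear functional with $\bbP$-variance $s$ is sub-Gaussian with variance parameter $s$ under $\bbQ$. Its means under two such laws at total variation distance at most $1/2$ differ by $O(\sqrt s)$.
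\item\label{C2} A DGFF conditioned to lie below $f$ on a finite set satisfies the FKG inequality, and it is stochastically increasing in $f$ and in the boundary values~\cite{Pre}. Likewise, a Brownian bridge conditioned to lie above a barrier is stochastically increasing in the barrier and in its endpoints; see~\cite[Section~2]{CH}.
\item\label{C3} If the density of $\bbQ$ is non-increasing in $h$, then $\Pi_\bbQ:=\bbE h-\bbE_\bbQ h$ is non-negative and superharmonic. Indeed, for a subdomain $O\ni x$, adding a positive multiple of $G_O(\cdot,x)$ to $h$ lowers the density. The Cameron--Martin formula then gives $\Pi_\bbQ(x)\ge H_O\Pi_\bbQ(x)$, and taking $O$ to be the whole domain gives $\Pi_\bbQ\ge0$.
\end{enumerate}

\subsection{The mean of the conditioned field}\label{ss:mean}
Let $t\ge2L$ and $O:=\{|\fra-t|<L\}$. We say that $\bbQ$ \emph{has a wall at level} $t$ if, given the field off $O$, the field on $O$ is a free field conditioned to be non-positive at every vertex of $O$.

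\begin{lem}\label{l:down}
If $\bbQ$ has a wall at level $t$, then $\bbE_\bbQ h\le-\wt m_t+C$ on $\gamma_t$, and for all $r\ge0$,
\[
\bbQ\big(\av h_t>-\wt m_t+C+r\big)\le\rme^{-cr^2}.
\]
\end{lem}

\begin{proof}
Let $\mu_r:=\bbE[h^{Q_r}(0)\mid h^{Q_r}\le0]$ and $e_r:=\mu_r+m_{\log r}$. We claim that $e_r\le C$ whenever $r$ is a power of $5$.

The claim implies the lemma. Every endpoint $y$ of an edge meeting $\gamma_t$ satisfies $y+Q_{r+1}\subset O$ for such an $r$ of order $\rme^{t/g}$. The values of $h$ on the boundary of $y+Q_r$ are non-positive, so by~\ref{C2} the mean of $h(y)$ given the field off $O$ is at most $\mu_r$. This conditional mean is linear along the edge, which gives the first bound. The second follows from~\ref{C1}, applied conditionally on the field off $O$, because $\Var\av{h^O}_t=L/2$.

To prove the claim, we first show that
\begin{equation}\label{e:pi}
\pi_r(s):=-\bbE\big[h^{Q_{2r}}(0)\,\big|\,h^{Q_{2r}}\le m_{\log r}-s\text{ on }Q_r\big]\longrightarrow\infty\quad\text{as }s\to\infty,
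\end{equation}
uniformly in $r$. Let $\rme^{-F(s)}$ be the probability of the conditioning event. The function $F$ is convex by~\cite{Pr}, and $F(-C)\le1$ by~\eqref{e:tail}. By the Cameron--Martin formula, $\pi_r(s)$ is the rate at which the logarithm of this probability decreases when a small multiple of $G_{Q_{2r}}(\cdot,0)$ is added to the field. This Green function is at least $c$ on $Q_r$. Hence
\[
\pi_r(s)\ge cF'(s)\ge c\,\frac{F(s)-1}{s+C},
\]
and~\eqref{e:pi} follows from Lemma~\ref{l:left}.

Now let $h$ be the field $h^{Q_{5r}}$ conditioned to be non-positive, and put $\varphi:=H_{Q_{2r}}h$. As above, $\bbE h(y)\le\mu_r$ for $y\in\partial Q_{2r}$. So $\mu_r-\bbE\varphi$ is non-negative and harmonic on $Q_{2r}$. Given the field off $Q_{2r}$, the field $h-\varphi$ is $h^{Q_{2r}}$ conditioned to lie below $-\varphi$, and its mean is non-positive. Thus
\[
\mu_{5r}\le\bbE\varphi(0)\le\mu_r,\qquad e_{5r}\le e_r+K_0,\qquad K_0:=2\sqrt g\log5 .
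\]
It suffices to show that $\mu_{5r}\le\mu_r-K_0$ when $e_r$ exceeds a large constant, since then $e_{5r}\le e_r$.

This is clear if $\bbE\varphi(0)\le\mu_r-K_0$. Otherwise Harnack's inequality gives $\bbE\varphi\ge\mu_r-C$ on $Q_r$. Without the conditioning, $\Var\varphi(0)=G_{Q_{5r}}(0,0)-G_{Q_{2r}}(0,0)\le C$. So Lemma~\ref{l:max}(a) and~\ref{C1} give $\bbE\max_{Q_r}|\varphi-\bbE\varphi|\le C$. With probability at least $1/2$ we therefore have $-\varphi\le m_{\log r}-(e_r-C)$ on $Q_r$. On this event, by~\ref{C2}, the conditional mean of $(h-\varphi)(0)$ is at most $-\pi_r(e_r-C)$. Hence $\mu_{5r}\le\mu_r-\frac12\pi_r(e_r-C)$, and~\eqref{e:pi} completes the proof.
\end{proof}

The next lemma bounds the mean in the opposite direction. Let $A$ be one of $U_n$, $V_k^-$ and $D$. Correspondingly, let $d(t)$ be $(t_U-t)^+$, $(t-t_V)^+$, or the minimum of the two.

\begin{lem}\label{l:push}
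Let $s\ge2$, $M\ge0$, and let $\Sigma'\subset A\cap\{d(\fra)\le s\}$ be a set of vertices. Under $\bbP$, let $h$ be $h^A$ plus a deterministic function that is at most $-\wt m_\fra+M$ on $\Sigma'$. Put $\bbQ:=\bbP(\,\cdot\mid h\le0\text{ on }\Sigma')$. Then $\av{\Pi_\bbQ}_t\le M+C\sqrt s\log s$ whenever $d(t)\le s$.
\end{lem}

\begin{proof}
Let $\Pi_f:=-\bbE[h^A\mid h^A\le f\text{ on }\Sigma']$. By~\ref{C2}, $\Pi_f$ is non-increasing in $f$. Raising the boundary values by a constant $r\ge0$ shows, again by~\ref{C2}, that $\Pi_{f-r}\le\Pi_f+r$. Take $f=\wt m_\fra+C\sqrt s\log s$. By~\eqref{e:max} the conditioning event then has probability at least $1/2$, so $\av{\Pi_f}_t\le(2\Var\av{h^A}_t)^{1/2}\le C\sqrt s$. Finally, $\Pi_\bbQ\le\Pi_f+M+C\sqrt s\log s$.
\end{proof}

\subsection{The reduction -- Proof of Theorem~\ref{t:gen}(i)}\label{ss:swap}
We treat two settings at once. Each consists of a law $\bbP$, intervals $I\subset J$, an affine function $\frm$ and a weight $F$. The boundary conditions are arbitrary, $C_0$ is a large constant, and $\tau\ge C$.

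\begin{itemize}
\item \emph{Two ends.} Here $\bbP=\bbP_{u,v}$, $\sqrt N\le\tau\le T/4$ and $F=1_{W_\tau\cap W'_\tau}$. We take
\[
J=[t_V+C_0,\,t_U-C_0],\qquad I=[t_V+\tau,\,t_U-\tau],
\]
and let $\frm$ take the values $m_k+\alpha\tau$ and $m_n-\alpha\tau$ at the ends of $I$.
\item \emph{One end.} Here $\bbP=\bbP_u^\lambda$, $\tau\le\tau'\le\min\{2\tau,t_U/4\}$ and $\frm(t)=m_n-\alpha(t_U-t)$. We take
\[
J=[t_U-3\tau,\,t_U-C_0],\qquad I=[t_U-\tau',\,t_U-\tau],\qquad F=1_{W_\tau}1_{\{X\ge0\text{ on }[\tau',3\tau]\}}\,\phi_\lambda(X_{3\tau}).
\]
\end{itemize}
In both settings put $Z_t:=-\av h_t-\frm(t)$ and
\[
\cW:=\{h(x)\le0\text{ for all vertices }x\text{ with }\fra(x)\in I\},\qquad \cB:=\{Z\ge0\text{ on }I\}.
\]
Let $\bbQ_\cW$ and $\bbQ_\cB$ be the probability measures proportional to $F1_\cW\,\bbP$ and $F1_\cB\,\bbP$. Their densities are log-concave and non-increasing.

\begin{prop}\label{p:swap}
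In both settings, $\bbQ_\cW(\cB^{\rm c})+\bbQ_\cB(\cW^{\rm c})\le C\tau^{-1/2}\log^2\tau$. Consequently, both $|\bbE[F1_\cW]/\bbE[F1_\cB]-1|$ and the total variation distance between $\bbQ_\cW$ and $\bbQ_\cB$ are $O(\tau^{-1/2}\log^2\tau)$.
\end{prop}

\begin{proof}
Let $K:=\log^2\tau$, and let $r_t$ be the distance from $t$ to the ends of $J$. We have $|J|\le C\tau^2$, and $|\frm(t)-\wt m_t|\le C\log\tau$ on $J$ by~\eqref{e:m}. For $t\in I$ we have $r_t\ge\tau/2$ and $\Var\av h_t\le Cr_t$. Let $\bbQ$ be either of the two measures. By~\ref{R1}, given $h^\perp$ on $\{\fra\in J\}$ and the field elsewhere, $Z$ is under $\bbQ$ a Brownian bridge conditioned to lie above a barrier.

\emph{Step 1: a lower bound on $Z$.} Choose a grid of levels in $J$ that contains the ends of $J$ and has gaps between $1$ and $3L$. We can do this so that, at each grid level $t$, either $\bbQ$ has a wall or its density imposes $Z_t\ge0$. By Lemma~\ref{l:down}, $\bbQ(Z_t<-K)\le\rme^{-cK^2}$ at every grid level. Given also its values on the grid, $Z$ dominates unconditioned Brownian bridges between them, by~\ref{C2}. Therefore
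\[
\bbQ\big(\min\nolimits_JZ<-2K\big)\le C|J|\rme^{-cK^2}\le\tau^{-1}.
\]

\emph{Step 2: repulsion.} Condition further on $\{\min_JZ\ge-2K\}$. By~\ref{C2}, $Z+2K$ then dominates a Brownian excursion over $J$. An excursion is the modulus of a three-dimensional Brownian bridge. On either half of $J$, read from the corresponding end, that bridge has bounded density with respect to a three-dimensional Brownian motion $B$. The probability that $|B|\le6K$ at some time after $\tau/2$ is at most $\bbE[6K/|B_{\tau/2}|]$. Hence
\begin{equation}\label{e:rep}
\bbQ\big(\min\nolimits_IZ<4K\big)\le CK\tau^{-1/2}.
\end{equation}
With $\bbQ=\bbQ_\cW$, this bounds $\bbQ_\cW(\cB^{\rm c})$.

\emph{Step 3: repulsion implies $\cW$.} Let $\bbQ=\bbQ_\cB$ and $f:=K-\frm(\fra)-\bbE_\bbQ h$. By~\ref{C3}, $f$ is superharmonic on $\{\fra\in J\}$. We check that it is non-negative there. By Lemma~\ref{l:down}, $f\ge0$ on $\gamma_t$ whenever $\bbQ$ has a wall at level $t$. With two ends this applies at both ends of $J$, and the minimum principle gives the claim. With one end it applies at $t_U-C_0$, and
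\[
-\frm(\fra)-\bbE h=\alpha(t_U-\fra-G_U)-\ol u+\lambda G_U
\]
is superharmonic on the whole disc inside that level, so the minimum principle applies again. For the inner end, the corresponding function is harmonic and bounded below outside $\gamma_{t_V+C_0}$, and the minimum principle holds by recurrence.

Let $x$ be a vertex with $t:=\fra(x)\in I$, and put $\rho_t:=Cr_t^{-1}\log r_t$. Lemma~\ref{l:harn} gives $f(x)\ge(1-\rho_t)(K+\bbE_\bbQ Z_t)$. Writing $\tilde h:=h-\bbE_\bbQ h$, we obtain
\[
h(x)\le\tilde h^\perp(x)-\frm(t)-Z_t+\rho_t\big(K+\bbE_\bbQ Z_t\big).
\]
Apply~\ref{C1} and Lemma~\ref{l:max}(b) on each unit interval of levels. Except on an event of $\bbQ$-probability at most $C|J|\rme^{-cK}\le\tau^{-1}$, all such $x$ satisfy
\[
\tilde h^\perp(x)\le\frm(t)+K,\qquad \bbE_\bbQ Z_t\le Z_t+K\sqrt{r_t}.
\]
Then $h(x)\le2K-Z_t/2$, which is non-positive if $Z_t\ge4K$. Now~\eqref{e:rep} bounds $\bbQ_\cB(\cW^{\rm c})$.
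\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}(i)]
With two ends, $\bbE[F1_\cW]=P(u,v)$. The values of $Z$ at the ends of $I$ are $Y_\tau$ and $X_\tau$. By~\ref{R1} and the reflection principle, $\bbE[F1_\cB]$ is the expectation in the theorem. The claim follows from Proposition~\ref{p:swap}.
\end{proof}

With one end, we use that $\phi_\lambda$ is harmonic for Brownian motion with drift $\lambda$ killed at $0$. Together with~\ref{R2}, this gives
\begin{equation}\label{e:oneend}
\bbE[F1_\cW]=\cL_n^{\tau'}(u,\lambda),\qquad \bbE[F1_\cB]=\cL_n^\tau(u,\lambda).
\end{equation}

\section{Decoupling the two ends}\label{s:dec}
In this section we prove Theorem~\ref{t:gen}(ii). Put $t_1:=t_V+\tau$, $t_2:=t_U-\tau$ and $t_*:=(t_U+t_V)/2$, and let
\[
O_0:=\{t_1<\fra<t_2\},\qquad O_1:=\{\fra<t_2\},\qquad O_2:=\{\fra>t_1\}.
\]
For a function $h$ on $\gamma_{t_1}\cup\gamma_{t_2}$, let $f_i:=H_{O_i}h^\perp$, and define
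\[
\cJ(h):=\cE_{O_0}(f_0)-\cE_{O_1}(f_1)-\cE_{O_2}(f_2),\qquad
\Xi(h):=\osc_{\gamma_{t_2-L}}f_1+\osc_{\gamma_{t_1+L}}f_2 .
\]
Here $\cE_O$ is the energy in $O$. Note that $\Xi$ is a seminorm.

\begin{lem}\label{l:energy}
There is an absolute constant $c_1>0$ such that $|\cJ(h)|\le C\rme^{-c_1N}\Xi(h)^2$.
\end{lem}

\begin{proof}
Let $\delta$ be the maximum of $|f_1|+|f_2|$ on $\{|\fra-t_*|\le1\}$. The functions $f_1,f_2$ have zero averages. By the maximum principle they are bounded by $\Xi$ between the levels $t_1+L$ and $t_2-L$. Lemma~\ref{l:harn}, applied to $\Xi+f_i$, gives $\delta\le C\rme^{-c_1N/2}\Xi$.

By the maximum principle, $|f_1|\le\delta$ on $\gamma_{t_1}$ and $|f_2|\le\delta$ on $\gamma_{t_2}$. Hence $|f_0-f_1-f_2|\le\delta$ on $O_0$, and so $|f_0|\le2\delta$ on $\{|\fra-t_*|\le1\}$.

Let $\chi_1:=\min\{(\fra-t_*)^+,1\}$ and $\chi_2:=\min\{(t_*-\fra)^+,1\}$. Each has energy $1$. We use the identity
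\[
\cE(\chi f)=\cE(f,\chi^2f)+\int f^2(\chi')^2,
\]
and the fact that a harmonic extension minimizes the energy and is orthogonal to functions vanishing on the boundary. The function $\chi_1f_1+\chi_2f_2$ has the boundary values of $f_0$, and its two terms have disjoint supports. This gives $\cJ\le2\delta^2$. The functions $\chi_1f_0$ and $\chi_2f_0$, extended by zero, have the boundary values of $f_1$ and $f_2$. This gives $\cJ\ge-8\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}(ii)]
We compare two laws of the field on $\{\fra\ge t_2\}\cup\{\fra\le t_1\}$. The first is $\bbP_{u,v}$. Under the second, the two pieces are independent, and are taken from $h^{U_n}-m_n+\ol u$ and $h^{V_k^-}-m_k+\ol v$.

Given the values on $\gamma_{t_1}\cup\gamma_{t_2}$, the two laws agree. Under either law, these values have density proportional to $\exp(-\frac12\cE)$, evaluated at their harmonic extension. By~\eqref{e:orth}, the first law therefore has density proportional to
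\[
p_{T'}\big(\av h_{t_2}-\av h_{t_1}\big)\,\rme^{-\cJ/2}
\]
with respect to the second. Now $\av h_{t_2}-\av h_{t_1}=Y_\tau-X_\tau+\theta-\alpha T'$. So the first factor is proportional to $p_{T'}(Y_\tau-X_\tau+\theta)\,\rme^{\alpha(Y_\tau-X_\tau)}$. By~\ref{R2}, the exponential tilts the second law into $\bbP^\otimes:=\bbP_u^0\otimes\bbP_v^0$. Thus
\[
\rmd\bbP_{u,v}\propto p_{T'}(Y_\tau-X_\tau+\theta)\,\rme^{-\cJ/2}\,\rmd\bbP^\otimes .
\]
Moreover, $\bbE^\otimes p_{T'}(Y_\tau-X_\tau+\theta)=p_T(\ol u(0)-\ol v(\infty)+\theta)$. In the two-ended setting of Subsection~\ref{ss:swap}, the double integral in the theorem therefore equals
\[
\bbE_{u,v}[F1_\cB]\;\frac{\bbE_{\bbQ_\cB}\rme^{\cJ/2}}{\bbE_{u,v}\,\rme^{\cJ/2}} .
\]
By part (i), it remains to show that $\bbE_\bbQ\rme^{|\cJ|/2}=1+O(\rme^{-cN})$ for $\bbQ=\bbP_{u,v}$ and for $\bbQ=\bbQ_\cB$.

Take $\kappa:=c_1/4$. By~\eqref{e:mean}, $\Xi(\bbE_{u,v}h)\le C\rme^{\kappa N}$. By~\eqref{e:mean} and Lemma~\ref{l:push}, $\av{\Pi_{\bbQ_\cW}}_{t_i}\le C\rme^{\kappa N}$ for $i=1,2$. The same bound holds for $\bbQ_\cB$, by Proposition~\ref{p:swap} and~\ref{C1}. Since $\Pi_{\bbQ_\cB}\ge0$, Lemma~\ref{l:harn} applied to its harmonic extensions gives $\Xi(\Pi_{\bbQ_\cB})\le C\rme^{\kappa N}$. So in both cases $\Xi(\bbE_\bbQ h)\le C\rme^{\kappa N}$, and Lemma~\ref{l:energy} yields
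\[
|\cJ|\le C\rme^{-c_1N/2}+C\rme^{-c_1N}\,\Xi(h-\bbE_\bbQ h)^2 .
\]
Finally, $\bbE_\bbQ\exp(c\,\Xi(h-\bbE_\bbQ h)^2)\le C$ by~\ref{C1} and Lemma~\ref{l:max}(a). The claim follows from Jensen's inequality.
\end{proof}

\section{The ballot asymptotics}\label{s:as}
We first evaluate the integral of Theorem~\ref{t:gen}(ii) at one end (Subsection~\ref{ss:one}) and then at both (Subsection~\ref{ss:both}). Exponentially low boundary conditions are treated last (Subsection~\ref{ss:low}).

\subsection{Integrating out one end}\label{ss:one}
Let $p_s^+(x,y):=p_s(y-x)(1-\rme^{-2xy/s})$ be the transition density of Brownian motion killed at $0$, and put
\[
\varrho_s(x,y):=\frac{p_s^+(x,y)}{xy}=\frac2s\,p_s(y-x)\,\Psi(2xy/s),\qquad x,y\ge0 .
\]
Let $\wh\bbP_s^\lambda$ be the probability measure proportional to $\phi_\lambda(X_s)1_{W_s}\,\bbP_u^\lambda$. The following two lemmas are proved in Section~\ref{s:funct}. In both, $C\le s\le t_U/4$.

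\begin{lem}\label{l:loc}
If $\max\{1,\osc\ol u_\eta,\min\{\hat a,\lambda\}\}\le M$, then $|\wh\bbE_s^\lambda X_s-a-\lambda s|\le C(M+\sqrt s\log s)$.
\end{lem}

\begin{lem}\label{l:deep}
Let $a\ge C$, $\osc\ol u_\eta\le a/4$ and $s\le a^2/\log^3a$. Then both the density of $\nu_u^s$ and $p_s^+(a,x)$ are at most $p_s(x-a)$. For $x\ge a/2$, both equal $(1+O(a^{-10}))\,p_s(x-a)$.
\end{lem}

For the rest of the section, assume the hypotheses of Theorem~\ref{t:main} or of Theorem~\ref{t:high}, and set
\[
\tau:=\frac N{\log^3N},\qquad \lambda:=\frac bT,\qquad \lambda':=\frac aT,\qquad \sigma:=\lambda-\lambda',\qquad \varepsilon_N:=\frac{M+\log^4N}{\sqrt N}.
\]
Under either set of hypotheses, $\min\{\hat a,\lambda\}\le2M$ and $\min\{\hat b,\lambda'\}\le2M$.

\begin{prop}\label{p:one}
Let $S\in[T-\tau,T]$ and $y\ge0$ satisfy $|y-a-\sigma S|\le3\sqrt N$. Then
\begin{equation}\label{e:one}
\int\varrho_{S-\tau}(x,y)\,x\,\nu_u^\tau(\rmd x)=(1+O(\varepsilon_N))\,\rme^{-\lambda\hat a}\,\frac{\cL_n(u,\lambda)}{\Psi(2\lambda a)}\,\varrho_S(a,y).
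\end{equation}
The set $\{|x-a-\sigma\tau|>\sqrt N\}$ carries a fraction $O(N^{-5})$ of the integral.
\end{prop}

\begin{proof}
\emph{Case 1: $a\ge\sqrt N$.} Lemma~\ref{l:deep} applies with $s=\tau$. As a function of $x$, the product $p_\tau(x-a)\,x\varrho_{S-\tau}(x,y)$ is proportional to a Gaussian density times the concave increasing function $\phi_{y/(S-\tau)}$. The Gaussian has variance at most $\tau$, and its mean is
\[
\bar x=a+(y-a)\tau/S=a+\sigma\tau+o(\sqrt N),\qquad \bar x\ge3a/4 .
\]
So all but a fraction $O(N^{-5})$ of the mass of this product lies in $\{|x-\bar x|\le\sqrt N/4\}\subset\{x\ge a/2\}$. We may therefore replace $\nu_u^\tau(\rmd x)$ by $p_\tau^+(a,x)\rmd x$. By the Chapman--Kolmogorov equation, the integral is $(1+O(N^{-5}))\,a\,\varrho_S(a,y)$. Since $\hat a=0$, Proposition~\ref{p:funct}(ii) gives~\eqref{e:one}.

\emph{Case 2: $a<\sqrt N$.} For $s\le\tau$ and $x>0$ define
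\[
\omega_s(x):=\frac{\varrho_{S-s}(x,y)\,\rme^{-\lambda(x-a)+\lambda^2s/2}\,\Psi(2\lambda a)}{\varrho_S(a,y)\,\Psi(2\lambda x)} .
\]
By~\ref{R2},
\begin{equation}\label{e:omega}
\int\varrho_{S-s}(x,y)\,x\,\nu_u^s(\rmd x)=\rme^{-\lambda\hat a}\,\frac{\cL_n^s(u,\lambda)}{\Psi(2\lambda a)}\,\varrho_S(a,y)\;\wh\bbE_s^\lambda\,\omega_s(X_s).
\end{equation}
In view of Proposition~\ref{p:funct}(i), we must show that $\wh\bbE_\tau^\lambda\,\omega_\tau(X_\tau)=1+O(\varepsilon_N)$.

We first estimate $\omega_s$. Write $x=a+\lambda s+\beta$ and $\xi:=y-a-\lambda S$. Then $|\xi|\le4\sqrt N$ and $|y/S-\lambda|\le C/\sqrt N$. Completing the square gives
\[
\omega_s(x)=\frac S{S-s}\cdot\frac{p_{S-s}(\xi-\beta)}{p_S(\xi)}\cdot\frac{\Psi(2xy/(S-s))}{\Psi(2xy/S)}\cdot\frac{\Psi(2xy/S)\,\Psi(2\lambda a)}{\Psi(2ay/S)\,\Psi(2\lambda x)} .
\]
The first and third factors are $1+O(s/N)$. The logarithm of the second is $-\beta^2/(2(S-s))+O(|\beta|/\sqrt N+s/N)$. For the fourth, note that
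\[
\partial_l\log\Psi(2lx)=\frac1l\Big(\frac z{\rme^z-1}-1\Big),\qquad z=2lx,
\]
and that $z/(\rme^z-1)$ is $\frac12$-Lipschitz with values in $(0,1]$. So this derivative changes by at most $|\beta|+\min\{\lambda s,1/l\}$ when $x$ is replaced by $a$. For $l$ between $\lambda$ and $y/S$, the minimum is $O(\sqrt s)$, because either $\lambda\le C/\sqrt N$ or $l\ge\lambda/2$. Integrating over $l$, the logarithm of the fourth factor is $O((\sqrt s+|\beta|)/\sqrt N)$. Altogether,
\begin{equation}\label{e:omegabd}
|\omega_s(x)-1|\le C\,\frac{\sqrt s+|\beta|}{\sqrt N}\,\rme^{C|\beta|/\sqrt N}.
\end{equation}

Put $R_s:=C_1(M+\sqrt s\log N)$ with $C_1$ large. If the constant $c$ in $M\le c\sqrt N$ is small, then $R_\tau\le\sqrt N/2$. By Lemma~\ref{l:loc}, \ref{C1} and~\eqref{e:omegabd}, the following holds under $\wh\bbP_s^\lambda$:
\begin{itemize}
\item[$(*)$] On the event $\{|X_s-a-\lambda s|\le R_s\}$ we have $|\omega_s(X_s)-1|\le CR_s/\sqrt N$. The complementary event contributes $O(N^{-10})$ to the expectation of $1+\omega_s(X_s)$.
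\end{itemize}

Now consider the one-ended setting of Subsection~\ref{ss:swap}, with $s$ and $2s$ in place of $\tau$ and $\tau'$. Under $\bbQ_\cW$, the variable $X_{2s}$ has the same law as under $\wh\bbP_{2s}^\lambda$. The function $(s,x)\mapsto\phi_\lambda(x)\omega_s(x)$ is space-time harmonic for killed Brownian motion with drift $\lambda$, by the Chapman--Kolmogorov equation. Hence~\ref{R2} and~\eqref{e:oneend} give
\[
\bbE_{\bbQ_\cB}\,\omega_{2s}(X_{2s})=\wh\bbE_s^\lambda\,\omega_s(X_s).
\]
By Proposition~\ref{p:swap} and~\ref{C1}, the means of $X_{2s}$ under $\bbQ_\cW$ and $\bbQ_\cB$ differ by $O(\sqrt s)$. So $(*)$, at time $2s$, holds under both measures. The total variation bound in Proposition~\ref{p:swap} now gives
\[
\big|\wh\bbE_{2s}^\lambda\,\omega_{2s}(X_{2s})-\wh\bbE_s^\lambda\,\omega_s(X_s)\big|\le C\,\frac{\log^2s}{\sqrt s}\cdot\frac{M+\sqrt s\log N}{\sqrt N}+O(N^{-10}).
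\]
We sum this over $s=\tau/2,\tau/4,\dots$, down to a value of constant order, and apply $(*)$ at that last value. The result is $\wh\bbE_\tau^\lambda\,\omega_\tau(X_\tau)=1+O(\varepsilon_N)$. The final assertion follows from $(*)$ at time $\tau$, since $(\lambda-\sigma)\tau=o(\sqrt N)$.
\end{proof}

\subsection{Joining the ends -- Proof of Theorem~\ref{t:high}}\label{ss:both}
The following argument proves Theorem~\ref{t:high}. It also proves Theorem~\ref{t:main} when $a,b\le\rme^{\kappa N}$, because~\eqref{e:hyp} makes the Gaussian factor $1+O(\varepsilon_N)$.

Define a measure on $(0,\infty)^2$ by
\[
\Gamma_\theta(\rmd x,\rmd y):=p_{T'}(y-x+\theta)\big(1-\rme^{-2xy/T'}\big)\,\nu_u^\tau(\rmd x)\,\nu_v^\tau(\rmd y),
\]
and let $\Gamma_0$ be the same measure with $\theta$ replaced by $0$. Let $\Lambda$ be the square of half-side $\sqrt N$ centered at $(a+\sigma\tau,\,b-\sigma\tau)$. Let $3\Lambda$ be the concentric square three times as large.

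We integrate $\Gamma_0$ first over $x$, using Proposition~\ref{p:one} with $S=T-\tau$. This is allowed for $|y-b+\sigma\tau|\le3\sqrt N$, because $a+\sigma S=b-\sigma\tau$. We then integrate over $y$, using the mirror image of Proposition~\ref{p:one} with $S=T$ and endpoint $a=b-\sigma T$. With $z:=2ab/T$, this gives
\[
\Gamma_0(\Lambda)=(1+O(\varepsilon_N))\,\rme^{-\lambda\hat a-\lambda'\hat b}\,\frac{\cL_n(u,\lambda)\cR_k(v,\lambda')}{\Psi(z)^2}\,\varrho_T(a,b),\qquad \Gamma_0(3\Lambda\setminus\Lambda)\le CN^{-5}\,\Gamma_0(\Lambda).
\]
On $3\Lambda$ we have $y-x=\sigma T'+O(\sqrt N)$, so there $\rmd\Gamma_\theta/\rmd\Gamma_0=\rme^{-\theta\sigma}(1+O(\varepsilon_N))$.

To control the mass outside $3\Lambda$, note that $\Gamma_\theta$ is log-concave. Hence so is $w\mapsto\Gamma_\theta(\Lambda+w)$, by~\cite{Pr}. This function is at most $CN^{-5}\Gamma_\theta(\Lambda)$ when $\|w\|_\infty=2\sqrt N$. It is therefore at most $(CN^{-5})^j\Gamma_\theta(\Lambda)$ when $\|w\|_\infty=2j\sqrt N$, for $j\ge1$. Tiling the plane by translates of $\Lambda$ shows that the total mass of $\Gamma_\theta$ is $(1+O(N^{-5}))\Gamma_\theta(\Lambda)$.

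Put $\beta:=\hat a-\hat b+\theta$, so that $\ol u(0)-\ol v(\infty)+\theta=b-a+\beta$. Theorem~\ref{t:gen}(ii) now yields
\[
P(u,v)=(2+O(\varepsilon_N))\,\frac{\cL_n(u,\lambda)\cR_k(v,\lambda')}{T\,\Psi(z)}\;\rme^{-\theta\sigma-\lambda\hat a-\lambda'\hat b}\,\frac{p_T(b-a)}{p_T(b-a+\beta)} .
\]
The last ratio equals $\exp(\sigma\beta+\beta^2/(2T))$. Since $a\hat a=b\hat b=0$, we have $\sigma\beta=\theta\sigma+\lambda\hat a+\lambda'\hat b$. Only the factor $\exp(\beta^2/(2T))$ remains, as claimed.\qed

\subsection{Very low boundary conditions -- Proof of Theorem~\ref{t:main}}\label{ss:low}
It remains to treat $b\ge\max\{a,\rme^{\kappa N}\}$; the case $a\ge\max\{b,\rme^{\kappa N}\}$ is its mirror image. Call a quantity \emph{negligible} if it is $O(\exp(-\rme^{cN}))$, and put $\mathsf q(l):=\bbP_u^l(W_\tau)$.

By Proposition~\ref{p:funct}(i) and (ii), the right-hand side of~\eqref{e:main} is $(1+O(\varepsilon_N))\,2\lambda\cL_n^\tau(u,\lambda)$. By~\ref{R2}, $2\lambda\cL_n^\tau(u,\lambda)$ differs negligibly from $\mathsf q(\lambda)$. So it suffices to prove that $P(u,v)=(1+O(\rme^{-cN}))\,\mathsf q(\lambda)$, and that negligible errors are small compared with $\mathsf q(\lambda)$.

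\emph{Step 1: $\mathsf q(\lambda/2)\ge\exp(-\rme^{CM})$.} Under $\bbP_u^{\lambda/2}$, the mean of the field on $U_n^\eta$ is at most $-m_n+2M-\lambda G_U/3$. By~\eqref{e:max}, the constraints of $W_\tau$ at vertices with $G_U\ge1$ all hold with probability at least $1/2$. The other vertices lie in $\rmB(0,C\rme^n)$. Cover them by $\rme^{CM}$ discs of radius $\rme^{n-j}$, where $j$ is a large constant multiple of $M$.

Apply Lemma~\ref{l:max}(b), translated to the center of one such disc. The average appearing there has variance at most $gj+C$. So with probability at least $1/2$, the maximum of $h^{U_n}$ on the disc is at most
\[
m_{n-j}+C\sqrt j\le m_n-2M .
\]
The FKG inequality gives the claim. In the mirror case we may have $k\le j+C$. We then use single vertices instead of discs; at each of them $h^{V_k^-}\le-2M$ with probability at least $\rme^{-CM^2}$.

Since $M\le c\sqrt N$, negligible errors are indeed $O(\rme^{-cN})\,\mathsf q(\lambda/2)$. Moreover, $\log\mathsf q$ is non-positive and non-decreasing, and it is concave by~\cite{Pr}. Hence, for $\delta=\rme^{-cN}$,
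\begin{equation}\label{e:qreg}
\big|\log\mathsf q((1\pm\delta)\lambda)-\log\mathsf q(\lambda)\big|\le C\delta\,\rme^{CM}\le\rme^{-cN/2}.
\end{equation}

\emph{Step 2: $T\psi-G_U$ is $O(1)$ on $D$ and $O(\rme^{-cN})$ on $\gamma_{t_*}$.} Let $f_U:=t_U-\ol{\fra_{\partial U_n}}$ and $f_V:=\ol{\fra_{\partial V_k^-}}-t_V$. Both are $O(1)$, and $f_U(0)=f_V(\infty)=0$. By Lemma~\ref{l:harn}, $f_U=O(\rme^{-cN})$ on $\{\fra\le t_*\}$ and $f_V=O(\rme^{-cN})$ on $\{\fra\ge t_*\}$. The function $T\psi-G_U-f_V$ is harmonic on $D$. It equals $-f_V$ on $\partial U_n$ and $f_U$ on $\partial V_k^-$, so it is $O(\rme^{-cN})$ throughout $D$. This proves the claim.

\emph{Step 3: coupling.} By Step~2, $T\psi\ge\tau/2$ on $D\cap\{\fra\le t_U-\tau\}$. So by~\eqref{e:mean} and~\eqref{e:max}, $P(u,v)$ differs negligibly from $\bbP_{u,v}(W_\tau)$. If $a\ge\sqrt b$, the same estimates show that $P(u,v)$ and $\mathsf q(\lambda)$ both differ negligibly from $1$, and we are done.

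Suppose that $a<\sqrt b$. Couple $\bbP_u^\lambda$ and $\bbP_{u,v}$ by writing $h^{U_n}=h^D+\varphi$ with $\varphi:=H_Dh^{U_n}$. The difference $\Delta$ of the two fields is harmonic on $D$ and vanishes on $\partial U_n$. By~\eqref{e:mean}, on $\gamma_{t_*}$,
\[
\Delta=\varphi+\lambda(T\psi-G_U)+O(a+M+\log N).
\]
We have $\Var\av\varphi_{t_*}\le CN$. So by Lemma~\ref{l:max}(a), $|\varphi|\le\sqrt b$ on $\gamma_{t_*}$ except with negligible probability. In that case Step~2 gives $|\Delta|\le\delta\lambda G_U$ on $\gamma_{t_*}$, with $\delta=\rme^{-cN}$. By the maximum principle, the same bound holds on $D\cap\{\fra\ge t_*\}$. Up to negligible errors, $\bbP_{u,v}(W_\tau)$ therefore lies between $\mathsf q((1-\delta)\lambda)$ and $\mathsf q((1+\delta)\lambda)$. Now~\eqref{e:qreg} completes the proof.\qed

\section{The ballot functionals}\label{s:funct}
This section uses only Section~\ref{s:red} and the appendix. Put $q_s(x):=\bbP_u^0(W_s\mid X_s=x)$. This function is log-concave by~\cite{Pr}, and by~\ref{R2} it is unchanged if $\bbP_u^0$ is replaced by $\bbP_u^\lambda$.

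\begin{proof}[Proof of Lemma~\ref{l:loc}]
Let $\bbQ:=\bbP_u^\lambda(\,\cdot\mid W_s)$. Then
\[
\bar x:=\bbE_\bbQ X_s=a-\hat a+\lambda s+\av{\Pi_\bbQ}_{t_U-s}.
\]
At the vertices constrained by $W_s$, the unconditioned mean is at most $-\wt m_\fra+\hat a+M+C\log s$. So Lemma~\ref{l:push} gives $\bar x\le a+\lambda s+M+C\sqrt s\log s$.

If $\hat a\le M$, then $\bar x\ge a+\lambda s-M$, because $\Pi_\bbQ\ge0$. Otherwise $a=0$ and $\lambda\le M$. Lemma~\ref{l:down} gives $\bbE_\bbQ X_{C_0}\ge-C$. By~\ref{C3}, $\av{\Pi_\bbQ}_{t_U-s'}$ is non-decreasing in $s'$. (For the inner end, use that a non-negative concave function on a half-line is non-decreasing.) Hence $\bar x\ge-C+\lambda(s-C_0)\ge\lambda s-CM$.

Under $\bbQ$, the density of $X_s$ is a Gaussian density of variance $s$ times the log-concave function $q_s$. The mode $x_1$ of such a density is within $O(\sqrt s)$ of its mean. To pass to $\wh\bbP_s^\lambda$ we multiply by $\phi_\lambda$, which gives another density of this form. Since $0\le\phi_\lambda'(x)/\phi_\lambda(x)\le1/x$ for $x>0$, its mode lies in $[x_1^+,x_1^++\sqrt s]$. As $a+\lambda s\ge0$, the lemma follows.
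\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:deep}]
The density of $\nu_u^s$ is $p_s(x-a)q_s(x)$, and the claims about $p_s^+$ are immediate. It remains to show that $q_s(x)\ge1-a^{-10}$ for $x\ge a/2$. By~\ref{R2}, given $X_s=x$, the mean at the vertices constrained by $W_s$ is
\[
-m_n+\ol u+\alpha G_U-(x-a)G_U/s\le-\wt m_\fra-a/10 .
\]
Here we used $\ol u\le-3a/4$ and $0\le G_U\le s+C$. Conditioning a Gaussian field on a linear functional decreases the expectations of convex functions of the centered field. So~\eqref{e:max} gives $1-q_s(x)\le Cs\,\rme^{-ca/\sqrt s}\le a^{-10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:funct}]
(i) By Proposition~\ref{p:swap} and~\eqref{e:oneend}, $\cL_n^{s'}/\cL_n^s=1+O(s^{-1/2}\log^2s)$ whenever $s\le s'\le\min\{2s,t_U/4\}$. These errors are summable over dyadic scales. For $\cR_k$, this also shows that the limit exists in $(0,\infty)$.

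(ii) Take $s:=\min\{a^2/\log^3a,\,t_U/4\}$. By (i), it suffices to estimate
\[
\cL_n^s(u,\lambda)=\int\rme^{\lambda(x-a)-\lambda^2s/2}\phi_\lambda(x)\,\nu_u^s(\rmd x).
\]
The integrand is non-decreasing. So $\{x<a/2\}$ carries a fraction at most $\rme^{-a^2/(8s)}$ of its integral against $p_s(x-a)\rmd x$. By Lemma~\ref{l:deep}, we may replace $\nu_u^s(\rmd x)$ by $p_s^+(a,x)\rmd x$, with relative error $O(a^{-10})$. The integral then equals $\phi_\lambda(a)$.

(iii) By (ii), we may assume that $a$ is bounded. By (i), it suffices to prove the claim for $\cL_n^s$ with $s$ bounded. By~\ref{R2},
\[
\frac{\cL_n^s(u,\lambda)}{\cL_n^s(u,0)}=\wh\bbE_s^0\Big[\rme^{\lambda(X_s+\ol u(0))-\lambda^2s/2}\,\Psi(2\lambda X_s)\Big].
\]
By Lemma~\ref{l:loc} and~\ref{C1}, $X_s$ has uniformly Gaussian tails under $\wh\bbP_s^0$. So the ratio tends to $1$ uniformly as $\lambda\to0$.
\end{proof}

\appendix
\section{General facts}\label{s:app}

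\subsection{Discrete harmonic analysis}
We use the expansion $\fra(x)=g\log|x|+c_0+O(|x|^{-2})$, together with the Harnack and mean value inequalities for discrete harmonic functions; see~\cite[Chapters 4 and 6]{LL}. Chaining Harnack's inequality along a circle gives a large absolute constant $L$ with the following property. If $t\ge L$ and $f\ge0$ is harmonic on $\{|\fra-t|<L\}$, then $\max_{\gamma_t}f\le C\min_{\gamma_t}f$.

\begin{lem}\label{l:harn}
Let $L\le r\le t$, and let $f\ge0$ on $\{|\fra-t|<r\}$. If $f$ is harmonic there, then $|f^\perp|\le C\rme^{-cr}\av f_t$ on $\gamma_t$. If $f$ is superharmonic there, then $f\ge(1-Cr^{-1}\log r)\av f_t$ on $\gamma_t$. The constants are absolute.
\end{lem}

\begin{proof}
In the harmonic case, $f^\perp$ is harmonic with zero averages. Let $w(\rho)$ be the maximum of $|f^\perp|$ on $\{|\fra-t|\le\rho\}$. The function $s\mapsto\av f_s$ is affine and non-negative, so it is at most $2\av f_t$. Harnack's inequality for $f$ therefore gives $w(r-L)\le C\av f_t$. Applied to $w(\rho)\pm f^\perp$, it gives $w(\rho-L)\le(1-c)w(\rho)$. Iterating proves the first claim.

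In the superharmonic case we may assume that $r$ is large. Take $\rho=C\log r$. Then $f$ dominates its harmonic extension $\tilde f$ to $\{|\fra-t|<\rho\}$. Since $s\mapsto\av f_s$ is concave and non-negative,
\[
\av{\tilde f}_t=\tfrac12\big(\av f_{t-\rho}+\av f_{t+\rho}\big)\ge(1-\rho/r)\av f_t .
\]
Now apply the first claim to $\tilde f$.
\end{proof}

\subsection{Extreme value theory for the DGFF}
We quote two results. The family $(\max h^{Q_r}-m_{\log r})_{r\ge1}$ is tight~\cite{BZ}. Moreover, by~\cite[Lemma~3.8]{BDZ},
\begin{equation}\label{e:tail}
\bbP\big(\max h^{Q_r}>m_{\log r}+s\big)\le C\rme^{-cs},\qquad s\ge0 .
\end{equation}
By the Gibbs--Markov property and Jensen's inequality, enlarging $A$ increases the expectations of convex functions of $h^A$.

\begin{lem}\label{l:max}
The following hold uniformly in $A\subsetneq\bbZ^2$.
\begin{enumerate}[label=(\alph*)]
\item Let $K$ be a box, a disc, or a round annulus of width comparable to its radius. Suppose that $K$ has diameter at most $Cr$ and lies at distance at least $r\ge1$ from the complement of a domain $O$. Then $\bbE\exp\big(c(\osc_KH_Oh^A)^2\big)\le2$.
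\item For all $t\ge0$,
\[
\bbE\exp\Big(c\Big(\max_{x\in\bbZ^2:\,\fra(x)\le t+1}h^A(x)-\av{h^A}_{t+L}-\wt m_t\Big)\Big)+\bbE\exp\Big(\sup_{s\in[t,t+L]}\big|\av{h^A}_s-\av{h^A}_{t+L}\big|\Big)\le C .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The variance of a linear functional $\ell(h^A)$ is at most $\sup\{\ell(f)^2:\cE(f)\le1\}$, taken over $f$ vanishing off $A$. For such $f$ we have $\cE_O(H_Of)\le1$. The discrete derivatives of $H_Of$ are harmonic, so by the mean value inequality they are $O(1/r)$ on $K$. Hence the canonical metric of $H_Oh^A$ on $K$ is at most $C|x-y|/r$. The claim follows from Dudley's bound and the Borell--TIS inequality~\cite{AT}.

(b) By approximation we may assume that $A$ is bounded. By enlarging $A$ we may assume that it contains $O:=\{\fra<t+L\}$. Then on $O$,
\[
h^A-\av{h^A}_{t+L}=h^O+\big(H_Oh^A-H_Oh^A(0)\big).
\]
The maximum of $h^O$ is controlled by~\eqref{e:tail}, after enlarging $O$ to a box. The second term is controlled by (a). Finally, $\av{h^A}_s-\av{h^A}_{t+L}=\av{h^O}_s$ is a standard Brownian motion in the time $t+L-s$.
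\end{proof}

Let $A$ and $d$ be as in Lemma~\ref{l:push}. By~\ref{R2}, monotonicity in the domain and the second bound in (b), $\Var\av{h^A}_t\le C(1+d(t))$ for all $t\in[t_V-C,t_U+C]$, and on the whole range of $\fra$ over $A$. Summing (b) over unit intervals of levels then gives, for $s\ge1$,
\begin{equation}\label{e:max}
\bbE\exp\Big(\frac c{\sqrt s}\max_{x\in A\cap\bbZ^2:\,d(\fra(x))\le s}\big(h^A(x)-\wt m_{\fra(x)}\big)\Big)\le Cs .
\end{equation}

The last lemma is a weak bound on the left tail of the maximum. Its proof follows an argument of Ding~\cite{Di}. Sharper bounds are given in~\cite{Di,FLW,GL}.

\begin{lem}\label{l:left}
For $r\ge1$ and $s\ge C$, we have $\bbP\big(\max_{Q_r}h^{Q_{2r}}\le m_{\log r}-s\big)\le\exp(-cs^2/\log s)$.
\end{lem}

\begin{proof}
If $r\le10s$, then $m_{\log r}$ and $\Var h^{Q_{2r}}(0)$ are $O(\log s)$, and it suffices to consider the value at $0$.

Otherwise $Q_r$ contains at least $cs^2$ separated boxes of radius $\lfloor r/s\rfloor$. Write $h^{Q_{2r}}$ as the sum of independent zero-boundary fields on these boxes and an independent remainder $\varphi$. Each zero-boundary field exceeds $m_{\log(r/s)}-C$ somewhere in the middle half of its box with probability at least $c$. This follows from tightness for the smaller box, the Gibbs--Markov property and symmetry. So, except with probability $\rme^{-cs^2}$, at least one of them does so, at a point $x$ chosen independently of $\varphi$. At such a point $\Var\varphi(x)\le C\log s$. Also $m_{\log(r/s)}\ge m_{\log r}-C\log s$. The event in the lemma then forces $\varphi(x)\le-s/2$, which has probability at most $\exp(-cs^2/\log s)$.
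\end{proof}

\end{document}
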